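\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathsf E}

\begin{document}

\title[The Grothendieck--Serre theorem for free actions]{The Grothendieck--Serre theorem holds for free actions of finite dynamic asymptotic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a countable group $G$ acts freely, with finite dynamic asymptotic dimension, on a finite-dimensional compact metrizable space $X$, then every torsion class in $\Br_G(X)$ is represented by an action on a bundle of matrix algebras. More generally, for a compact connected Lie group $K$, a principal $K$-bundle over $EG\times_GX$ comes from an equivariant bundle over $X$ exactly when its real characteristic classes vanish along the orbits. Equivariant bundles are classified up to approximate isomorphism by their topological type and their Chern--Simons cocycles.
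\end{abstract}

\maketitle

Dixmier and Douady classified the continuous-trace $C^*$-algebras with spectrum $X$ by the group $H^3(X;\Z)$. When $X$ is a finite complex, a theorem of Serre and Grothendieck says that a class is represented by a homogeneous algebra, that is, by a bundle of $n\times n$ matrices, if and only if it has finite order \cite[Th\'eor\`eme~1.6]{gro}. The dynamical counterpart of $H^3(X;\Z)$ is the equivariant Brauer group $\Br_G(X)$ of \cite{ckrw}. Its elements are the Morita equivalence classes of actions of $G$ on continuous-trace algebras which cover a given action on $X$. Kumjian, Raeburn and Williams showed that commuting free and proper actions have isomorphic Brauer groups \cite{krw}, and $\Br_G(X)$ was then identified with the Brauer group of the groupoid $G\ltimes X$ \cite{kmrw}. It thus plays the part of the Brauer group of the orbit space, however badly behaved that space is, and one can ask whether its torsion still comes from matrix bundles.

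Tu, Xu and Laurent-Gengoux conjectured that it does for proper Lie groupoids with compact orbit space \cite[Conjecture~5.7]{txl}, and for proper \'etale groupoids this follows from a theorem of Pardon \cite{par}. Farsi and Gillaspy took up the question for general \'etale groupoids, and proposed applying Serre's theorem on the classifying space \cite{fg}. The difficulty is that a bundle on the classifying space need not come from an equivariant bundle: it must be made flat along the orbits (see Remark~\ref{rem:fg}). In this paper we determine exactly when that can be done, for a large class of actions which are far from proper.

Throughout, $\Gamma$ is a second countable, locally compact, Hausdorff \'etale groupoid with compact unit space $X$. The main example is $G\ltimes X$ for a countable group $G$, which is principal when the action is free. Following \cite{gwy}, $\Gamma$ has \emph{dynamic asymptotic dimension} at most $d$ if, for every open relatively compact $C\subset\Gamma$, there is an open cover $U_0,\dots,U_d$ of $X$ such that each set $\{\gamma\in C:r(\gamma),s(\gamma)\in U_i\}$ generates a relatively compact subgroupoid. This dimension is finite for all free actions of finitely generated nilpotent groups on finite-dimensional compact metrizable spaces \cite{swz,gwy}, and for all free actions of polycyclic groups on the Cantor set \cite{cjmst}.

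\begin{notation}
Let $E\Gamma$ be the space of ordered formal convex combinations $\sum_{i=0}^nt_i\gamma_i$ of arrows with a common range, in which terms with $t_i=0$ may be deleted. Its quotient by left translation is the classifying space $B\Gamma$; for $\Gamma=G\ltimes X$ this is $EG\times_GX$. It is assembled from the spaces $\Gamma_n\times\Delta^n$, where $\Gamma_n$ is the space of composable $n$-tuples. A \emph{subcomplex} $Z$ is a sequence of closed sets $Z_n\subset\Gamma_n$ which is stable under the face maps, and $|Z|$ is the corresponding part of $B\Gamma$. We call $Z$ \emph{compact} if each $Z_n$ is compact and $Z_n=\emptyset$ for large $n$. The $m$-skeleton of $B\Gamma$ is $B^m$. \emph{Cochains} are continuous functions on $Z_n$, with the usual coboundary $\delta$. For the whole of $G\ltimes X$, the real cochains compute $H^*(G,C(X,\R))$.

Let $K$ be a compact connected Lie group. A principal $K$-bundle on $B\Gamma$ has a connection along the simplices. Integrating its Chern--Weil forms of positive degree over simplices gives cocycles, as in \cite{dup}. We call their classes the \emph{longitudinal characteristic classes} of the bundle; details follow Lemma~\ref{lem:towers}.

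An \emph{equivariant $K$-bundle} is a principal $K$-bundle $P\to X$ with a continuous action of $\Gamma$ by bundle maps. It determines a principal bundle $BP=B(\Gamma\ltimes P)$ over $B\Gamma$. An isomorphism $BP_0\to BP_1$ over $|Z|$ is given on each simplex by a map $\Delta^n\to K$, defined up to left and right translation. We call the isomorphism \emph{smooth} if these maps are $C^2$ and vary continuously in the $C^2$ topology. Its \emph{Chern--Simons cocycles} are then obtained by integrating a fixed basis of the primitive bi-invariant forms on $K$. Finally, $P_0$ and $P_1$ are \emph{approximately isomorphic} if there are bundle isomorphisms $\psi_k:P_0\to P_1$ such that the distance from $\gamma\psi_k(s(\gamma))\gamma^{-1}$ to $\psi_k(r(\gamma))$, measured in a bi-invariant metric on $K$, tends to $0$ uniformly on compact subsets of $\Gamma$.
\end{notation}

Our main result is the following.

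\begin{thm}\label{thm:main}
Suppose that $\Gamma$ is principal and has finite dynamic asymptotic dimension $d$, and that $X$ has finite covering dimension $e$. Let $K$ be a compact connected Lie group.
\begin{enumerate}
\item A principal $K$-bundle over $B\Gamma$ is isomorphic to $BP$ for some equivariant $K$-bundle $P$ if and only if its longitudinal characteristic classes vanish.
\item Equivariant $K$-bundles $P_0$ and $P_1$ are approximately isomorphic if and only if, for every compact subcomplex $Z$ and every $\epsilon>0$, there is a smooth isomorphism $BP_0\to BP_1$ over $|Z|$ whose Chern--Simons cocycles are uniformly within $\epsilon$ of coboundaries.
\item A class in $\Br(\Gamma)$ is represented by an action on an $n$-homogeneous $C^*$-algebra, for some $n$, if and only if it has finite order. One can take $n$ to depend only on that order, on $d$ and on $e$.
\end{enumerate}
\end{thm}

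For $K=PU(n)$, items (1) and (2) describe and classify the actions on $n$-homogeneous algebras which cover a given action on the spectrum. This is the problem which \cite{ckrw} treats after stabilization. Item (3) fails for non-free actions of $\Z^2$, for free actions of $Sp_4(\Z)$, and for free actions of abelian groups of infinite rank (Remark~\ref{rem:sharp}).

The proof has two parts. We first show that a bundle whose longitudinal classes vanish has a connection whose curvature is \emph{bounded} on each of the non-compact spaces $B^m$ (Proposition~\ref{prop:compact}). The argument combines two ideas from quantitative topology: the bounds of Calder and Siegel for the width of homotopies \cite{cs}, and the skeleton-by-skeleton Lipschitz estimates of \cite{fw,cdmw}. We then attach to each point of $X$ a ray going to infinity in a fixed skeleton, in such a way that the rays of two points in one orbit eventually bound a strip of finite area. Parallel transport out along one ray and back along the other converges, and the limit is an action of $\Gamma$ (Proposition~\ref{prop:flat}). This step imitates the stable holonomies of hyperbolic dynamics \cite{bp}. It can be viewed as a nonabelian form of the vanishing of bounded cohomology for amenable actions.

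The hypotheses of Theorem~\ref{thm:main} are in force until its proof is complete. We put $D=(d+1)(e+1)$, and note that $\dim\Gamma_n\le e$ for all $n$. Principality and the finiteness of $d$ are used only through our first lemma.

\begin{lem}\label{lem:towers}
Let $C\subset\Gamma$ be compact and $\epsilon>0$. There are a finite partition of unity $(\phi_a)$ on $X$ and continuous maps $v_a:\supp\phi_a\to\Gamma$ with $r(v_a(x))=x$, such that at most $D$ of the $\phi_a$ are nonzero at any point and, for all $\gamma\in C$,
\begin{gather}
\textstyle\sum_a|\phi_a(r(\gamma))-\phi_a(s(\gamma))|\le\epsilon,\label{eq:slow}\\
v_a(r(\gamma))=\gamma v_a(s(\gamma))\quad\text{whenever $\phi_a(r(\gamma))\phi_a(s(\gamma))\ne0$.}\label{eq:vertex}
\end{gather}
\end{lem}

\begin{proof}
We may assume that $X\subset C=C^{-1}$. By \cite[Proposition~7.1]{gwy} there is a partition of unity $\theta_0,\dots,\theta_d$ with two properties. First, $|\theta_i(r(\gamma))-\theta_i(s(\gamma))|\le\epsilon/(d+1)$ for $\gamma\in C$. Second, the arrows of $C$ with both ends in $\supp\theta_i$ generate a relatively compact subgroupoid $R_i$. The range fibres of $R_i$ have bounded cardinality, so its elements are products of a bounded number of generators, and $R_i$ is compact. Hence $Y_i=\supp\theta_i/R_i$ is compact and metrizable. Since $\Gamma$ is principal, the compact set $(r,s)(R_i\setminus X)$ misses the diagonal, and the quotient map onto $Y_i$ is locally injective. The sum theorem now gives $\dim Y_i\le e$.

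Let $y=\{x_0,\dots,x_p\}\in Y_i$. Choose open bisections $B_j$ with disjoint ranges such that $B_j$ contains the arrow from $x_0$ to $x_j$. By compactness, the open set $\bigcup_{j,l}B_jB_l^{-1}$ contains the part of $R_i$ lying over some neighbourhood of $y$. For $x$ over this neighbourhood, let $v(x)$ be the element of $\bigcup_jB_j$ with range $x$. Then $v(r(\gamma))=\gamma v(s(\gamma))$ for all $\gamma\in R_i$ over the neighbourhood.

Choose a finite partition of unity $(\chi_{i,b})_b$ on $Y_i$, of multiplicity at most $e+1$, subordinate to such neighbourhoods. The functions $\phi_{(i,b)}=\theta_i\chi_{i,b}$, with the corresponding maps $v$, have the required properties.
\end{proof}

\begin{notation}
Fix an embedding $K\subset U(k)$. We shall use two sequences $N_0\subset N_1\subset\cdots$ of compact manifolds. In each, $N_n$ is a homogeneous space of a compact Lie group $U_n$, there is a closed subgroup $H$ of every $U_n$, and for $j\ge1$ there is a closed $H$-invariant $j$-form $\omega_j$ on the $N_n$ with values in a finite-dimensional space $V_j$.

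\emph{Case A.} Let $S_l$ be the manifold of isometries $v:\C^k\to\C^l$. Give $S_l\to S_l/K$ the connection obtained by projecting $v^*dv$ to the Lie algebra of $K$. Put $N_n=S_{l_n}/K$, where $(l_n)$ is nondecreasing and $S_{l_n}$ is $(n+e+2)$-connected. Let $U_n=U(l_n)$ and $H=\{1\}$. Choose free homogeneous generators for the invariant polynomials of $K$, and let the components of $\omega_j$ be their Chern--Weil forms of degree $j$.

\emph{Case B.} Put $N_n=K$ and $U_n=H=K\times K$, and let the components of $\omega_j$ be our basis of the primitive bi-invariant $j$-forms.

Both $BK$ and $K$ are rationally products of Eilenberg--MacLane spaces, and have finitely generated homotopy groups. So in both cases, for $1\le j\le n+1$,
\begin{equation}\label{eq:periods}
\textstyle\int\omega_j:\pi_j(N_n)\to V_j\quad\text{has finite kernel, and its image is a full lattice.}
\end{equation}

Let $M_n=C^2(\Delta^n,N_n)$. Suppose that $Z$ is a subcomplex and $Q$ is an equivariant principal $H$-bundle on $X$, and let $Q_n\to Z_n$ be the part of $(\Gamma\ltimes Q)_n$ over $Z_n$. A \emph{family} over $Z$ is a sequence $f$ of continuous $H$-equivariant maps $f_n:Q_n\to M_n$ which commute with the face maps. By Stokes' theorem,
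\[
c_j(f)(z)=\int_{\Delta^j}f_j(q)^*\omega_j\qquad(\text{$q\in Q_j$ over $z\in Z_j$})
\]
defines a cocycle. In Case A, a family is a classifying map on $|Z|$, and the $c_j(f)$ represent the longitudinal characteristic classes of the chosen generators. In Case B with $Q=P_0\times_XP_1$, a family is a smooth isomorphism $BP_0\to BP_1$ over $|Z|$, and the $c_j(f)$ are its Chern--Simons cocycles.

A \emph{smooth homotopy} of families is a homotopy $f^t$ which is $C^1$ in $t$, with jointly continuous derivative. The \emph{flux} of a $C^1$ path $g^t$ in $M_n$ is
\[
\fl(g^t)=\int_{[0,1]\times\Delta^n}g^*\omega_{n+1}.
\]
For a smooth homotopy, Stokes' theorem gives
\begin{equation}\label{eq:flux}
c_{n+1}(f^1)-c_{n+1}(f^0)=\delta\,\fl(f_n^t).
\end{equation}
\end{notation}

We embed $N_n$ equivariantly in an orthogonal representation of $U_n$, and use the nearest-point retraction onto it. There is a bounded linear operator $\E$ which extends functions on $\partial\Delta^n$ that are $C^2$ on every face to $C^2$ functions on $\Delta^n$. Indeed, in a chart modelled on an orthant one can use $\sum_{I\ne\emptyset}(-1)^{|I|+1}h\circ p_I$, where $p_I$ sets the boundary coordinates indexed by $I$ to zero, and these local extensions can be patched with a partition of unity.

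It follows that continuous families can be smoothed. Suppose that $g:\Delta^n\to N_n$ depends continuously on a parameter and that its boundary value $h$ is already $C^2$. We approximate $g-\E h$ uniformly by $C^2$ functions vanishing on the boundary, add $\E h$, and retract. In view of the connectivity of $S_{l_n}$, induction on $n$ shows that every principal $K$-bundle on $|Z|$ is classified by a family. Homotopies can be smoothed in the same way, so by \eqref{eq:flux} the longitudinal classes depend only on the bundle.

\begin{lem}\label{lem:extend}
If $f$ is a family, then every smooth homotopy of $f_0,\dots,f_n$ which is equivariant and commutes with the face maps extends to a smooth homotopy of $f$.
\end{lem}

\begin{proof}
It is enough to extend to $f_{n+1}$. For $q\in Q_{n+1}$, the boundary value of $f_{n+1}(q)$ moves along a given path $h^t$. Write $\partial_th^t=\xi^t\cdot h^t$, where $\xi^t$ takes values in the Lie algebra of $U_{n+1}$ and has pointwise minimal norm for an invariant inner product. Solve $\partial_tu^t=(\E\xi^t)u^t$ with $u^0=1$, and put $f^t_{n+1}(q)=u^t\cdot f_{n+1}(q)$.
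\end{proof}

We say that a space has \emph{finite type} if it is homotopy equivalent to a CW-complex with finite skeleta.

\begin{lem}\label{lem:anr}
Let $F$ be a completely metrizable absolute neighbourhood retract of finite type, and let $L\subset F$ be compact. There is a compact $L'\subset F$ with the following property. If $Y$ is a separable metrizable space with $\dim Y\le e$ and $Y'\subset Y$ is closed, then every map $g:(Y,Y')\to(F,L)$ is homotopic relative to $Y'$ to a map into $L'$.
\end{lem}

\begin{proof}
Let $p:F\to W$ and $q:W\to F$ be inverse homotopy equivalences, where $W$ has finite skeleta. Choose $l\ge e$ such that $p(L)$ lies in the skeleton $W^l$. Up to a homotopy of pairs, $pg:(Y,Y')\to(W,W^l)$ factors through the nerve of an open cover, of dimension at most $e$. By cellular approximation it is therefore homotopic, as a map of pairs, to a map into $W^l$. Combining this with a fixed homotopy from the identity to $qp$, we obtain a homotopy $g^t$ of $g$ such that $g^1(Y)$ and all $g^t(Y')$ lie in a compact set $L_1$ which depends only on $L$ and $e$.

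Embed $F$ as a closed subset of a Banach space, and choose $\eta>0$ such that a retraction onto $F$ is defined on the closed $\eta$-neighbourhood of $L_1$. The intersection of this neighbourhood with the closed convex hull of $L_1$ is compact. Let $L'$ be its image under the retraction.

Consider the map on $Y\times\{0\}\cup Y'\times[0,1]$ given by $g^1$ and $g^{1-t}$. By Dugundji's theorem it extends to a map of $Y\times[0,1]$ into the convex hull of $L_1$. After precomposing with $(y,t)\mapsto(y,\theta(y)t)$, for a suitable Urysohn function $\theta$ equal to $1$ on $Y'$, we may assume that its values are within $\eta$ of $L_1$. Retracting gives a homotopy in $L'$ which starts at $g^1$. Its concatenation with $g^t$ is, on $Y'$, a path followed by its reverse. By the homotopy extension theorem it can be replaced by a homotopy with the same ends which is stationary on $Y'$.
\end{proof}

The next lemma is the inductive step. It moves the $n$-simplices into a compact set, and at the same time makes a given $n$-cochain bounded.

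\begin{lem}\label{lem:step}
Let $n\ge0$ and $b>0$, and let $A$ be a compact set of facewise $C^2$ maps $\partial\Delta^n\to N_n$. There is a compact set $L\subset M_n\times V_{n+1}$ with the following property. Let $Q\to Y$ be a principal $H$-bundle over a separable metrizable space with $\dim Y\le e$, and let $\beta:Y\to V_{n+1}$ be continuous. Let $f:Q\to M_n$ be continuous and equivariant and, if $n\ge1$, suppose that
\[
f(q)|_{\partial\Delta^n}\in A\quad\text{and}\quad\Bigl|\int_{\Delta^n}f(q)^*\omega_n\Bigr|\le b\qquad(q\in Q).
\]
Then there is an equivariant smooth homotopy $f^t$ of $f$, stationary on $\partial\Delta^n$, such that $\bigl(f^1,\beta+\fl(f^t)\bigr)$ takes its values in $L$.
\end{lem}

\begin{proof}
Write $V=V_{n+1}$, and let $\Lambda\subset V$ be the lattice of periods. Say that $(g^0,v)$ and $(g^1,v+\fl(g^t))$ lie on the same \emph{leaf} of $M_n\times V$ whenever $g^t$ is a $C^1$ path which is stationary on $\partial\Delta^n$. We begin by describing the leaves.

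Fix a boundary value $h$, and let $F\subset M_n$ be the set of its extensions. This is a neighbourhood retract in an affine Banach space. If it is not empty, it has the homotopy type of the space of continuous extensions \cite{pal}, and hence of $\Omega^nN_n$. On a component $F^0$ of $F$, the flux of a path depends only on its homotopy class, and on $\pi_1(F^0)\cong\pi_{n+1}(N_n)$ it is the period map. Let $\widetilde F$ be the covering of $F^0$ corresponding to the kernel of this map. By \eqref{eq:periods} it has finite fundamental group. Its higher homotopy groups are finitely generated, so it has finite type \cite{wall}.

Flux from a base point defines a map $a:\widetilde F\to V$ which is equivariant for the deck group $\Lambda$. The map
\[
F^0\times V\to V/\Lambda,\qquad (g,v)\mapsto v-a(\tilde g)+\Lambda,
\]
where $\tilde g$ is any lift of $g$, is a locally trivial bundle over a \emph{compact} torus. Its fibres are copies of $\widetilde F$, and they are exactly the leaves in $F^0\times V$.

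Now let the boundary value vary. For $h'$ in a neighbourhood $W$ of $h$ we can write $h'=\exp(\xi)\cdot h$, where $\xi=\xi(h')$ is a facewise $C^2$ map into the Lie algebra of $U_n$ depending continuously on $h'$. Let $\kappa(h',g)$ be the flux of the path $t\mapsto\exp(t\E\xi)\cdot g$. Then
\[
(h',g,v)\mapsto\bigl(\exp(\E\xi)\cdot g,\ v+\kappa(h',g)\bigr)
\]
is a homeomorphism of $W\times F\times V$ onto the part of $M_n\times V$ over $W$. It carries leaves onto leaves. To see this, apply Stokes' theorem to $\exp(t\E\xi)\cdot g^{t'}$ for a path $g^{t'}$ in $F$; the part of the boundary over $\partial\Delta^n$ contributes nothing, since it does not depend on $t'$.

For $n\ge1$, Stokes' theorem also shows that the integrals of $\omega_n$ over $g$ and over $\exp(\E\xi)\cdot g$ differ by a continuous function of $h'$ alone. The components of $F$ are indexed by $\pi_n(N_n)$, and the integral of $\omega_n$ is constant on each and changes by the corresponding periods. So by \eqref{eq:periods}, over a compact subset of $W$ only finitely many components meet the set where $|\int\omega_n|\le b$. For $n=0$, the space $F=N_0$ is connected.

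It follows that the values of $(f,\beta)$ lie in a finite union of \emph{blocks} $R_1,\dots,R_p$ which depend only on $n$, $A$ and $b$. Here each $R_i$ is closed in $M_n\times V$, and is contained in an open set $O_i\cong W_i\times\widetilde F_i$ whose slices $\{w\}\times\widetilde F_i$ are leaves. In these coordinates $R_i=A_i\times\widetilde F_i$ with $A_i\subset W_i$ compact, and $\widetilde F_i$ satisfies the hypotheses of Lemma~\ref{lem:anr}.

Since $\dim Y\le e$, we can cover $Y$ by closed sets $Y_0,\dots,Y_e$ such that $Q$ has a section $\sigma_j$ near $Y_j$. The closed sets
\[
Y_{j,i}=\{y\in Y_j:(f(\sigma_j(y)),\beta(y))\in R_i\}
\]
cover $Y$, and they do not change when $(f,\beta)$ is deformed along the leaves. We treat them one at a time. Suppose that over the union $Y'$ of those already treated, $(f,\beta)$ takes values in an $H$-invariant compact set $L_0$ which depends only on $n$, $A$, $b$ and $e$. Near the next set $Y_{j,i}$, write $(f\sigma_j,\beta)$ in the coordinates of $O_i$. On $Y_{j,i}\cap Y'$, its second coordinate lies in the projection of the compact set $L_0\cap R_i$. Lemma~\ref{lem:anr} deforms this coordinate over $Y_{j,i}$, relative to $Y_{j,i}\cap Y'$, into a fixed compact set $L'$.

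Because $\widetilde F_i$ is an absolute neighbourhood retract, this deformation extends to one which is stationary on $Y'$ and outside a small closed neighbourhood of $Y_{j,i}$. We extend it equivariantly to $Q$, and replace $L_0$ by $L_0\cup H\cdot(A_i\times L')$. After $p(e+1)$ steps, $(f,\beta)$ has been deformed along the leaves into a compact set $L$ which depends only on $n$, $A$, $b$ and $e$.

Finally, we make the homotopy of $f$ stationary near $t=0$ and $t=1$, mollify it in $t$ with a small width depending continuously on $y$, and retract onto $N_n$. This keeps the ends, the boundary values and the homotopy class of each path. The flux of the resulting smooth homotopy is therefore the change in $\beta$.
\end{proof}

\begin{prop}\label{prop:compact}
In each of Cases A and B there are compact sets $L_n\subset M_n$, independent of $Z$ and $Q$, with the following property. If $f$ is a family and every $c_j(f)$ is uniformly within $1$ of a coboundary, then $f$ is homotopic to a family $f'$ with $f'_n(Q_n)\subset L_n$ for all $n$.
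\end{prop}

\begin{proof}
By \eqref{eq:flux}, smooth homotopies preserve the hypothesis. Suppose that $f_j(Q_j)\subset L_j$ for $j<n$ and that $|c_n(f)|\le b_n$, for a constant $b_n$ independent of $f$; for $n=0$ we assume nothing. The boundary values of $f_n$ then lie in the compact set of maps all of whose faces belong to $L_{n-1}$.

Choose $\beta$ with $|c_{n+1}(f)-\delta\beta|\le1$. Apply Lemma~\ref{lem:step} to $(f_n,\beta)$, and extend the homotopy using Lemma~\ref{lem:extend}. Afterwards $f_n$ takes values in a fixed compact set $L_n$, and $\beta'=\beta+\fl(f_n^t)$ is bounded by a fixed constant. By \eqref{eq:flux} the new family satisfies $|c_{n+1}(f)-\delta\beta'|\le1$, which provides $b_{n+1}$. The $n$th step does not move the $(n-1)$-skeleton, so the infinitely many homotopies can be concatenated.
\end{proof}

We now pass from bounded curvature to flatness. In the following statement $B^\infty=B\Gamma$, and $\infty-4D=\infty$.

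\begin{prop}\label{prop:flat}
Let $4D\le m\le\infty$. Suppose that a principal $K$-bundle $\mathcal P$ over $B^m$ is classified by a family $f$ such that each $f_n$ has relatively compact image. Then $P=\mathcal P|_X$ carries an action of $\Gamma$ for which $BP$ is isomorphic to $\mathcal P$ over $B^{m-4D}$.
\end{prop}

\begin{proof}
Pull back the connection of Case A along $f$. Its curvature on simplices of dimension at most $n$ is bounded by a constant $\kappa_n$. Since the metric on $K$ is bi-invariant, we may choose $\kappa_n$ so that
\begin{equation}\label{eq:holonomy}
\begin{gathered}
\text{the holonomy round a disc of area $\alpha$ in such a simplex}\\
\text{is within $\kappa_n\alpha$ of the identity.}
\end{gathered}
\end{equation}
We shall describe paths in $E\Gamma$, and transport along their images in $B\Gamma$. The fibre at a vertex $\gamma$ is then $P_{s(\gamma)}$.

Choose compact symmetric sets $X\subset C_1\subset C_2\subset\cdots$ whose interiors exhaust $\Gamma$. For $k\ge1$, apply Lemma~\ref{lem:towers} to $C_k$ and $2^{-k}$, and call the resulting indices $a$ the labels of level $k$. At level $0$ there is a single label, with $\phi_a=1$ and $v_a(x)=x$. Order all the labels, level by level. Put
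\[
\rho_k(x)=\sum_{a\text{ of level }k}\phi_a(x)v_a(x),\qquad
\rho_t(x)=(k+1-t)\rho_k(x)+(t-k)\rho_{k+1}(x)
\]
for $k\le t\le k+1$. Thus $t\mapsto\rho_t(x)$ is a ray in $E\Gamma$ starting at the vertex $x$.

Let $\gamma\in C_k$ and $k\le t\le k+1$. By \eqref{eq:vertex}, the points $\gamma\rho_t(s(\gamma))$ and $\rho_t(r(\gamma))$ lie in a common simplex, with one vertex for each label of level $k$ or $k+1$ which occurs at $s(\gamma)$ or at $r(\gamma)$. There are at most $4D$ such labels. By \eqref{eq:slow}, the segment joining the two points has length at most $2^{-k}$. As $t$ runs through $[k,k+1]$, these segments sweep out an area of at most $2^{1-k}$.

Define $u_t(\gamma):P_{s(\gamma)}\to P_{r(\gamma)}$ by transporting up the ray $\gamma\rho(s(\gamma))$ to time $t$, across the segment, and down the ray $\rho(r(\gamma))$. This is continuous in $(\gamma,t)$. Indeed, $C_k$ is covered by the closures of the finitely many sets on which the occurring labels are constant, and on each closure the vertices and weights vary continuously. By \eqref{eq:holonomy}, the maps $u_t(\gamma)$ converge to a limit $u(\gamma)$, and
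\begin{equation}\label{eq:rate}
\operatorname{dist}\bigl(u_t(\gamma),u(\gamma)\bigr)\le\kappa_{4D}\,2^{3-t}\qquad(t\ge1,\ \gamma\in C_{\lfloor t\rfloor}).
\end{equation}
So $u$ is continuous. If $\gamma$, $\gamma'$ and $\gamma\gamma'$ belong to $C_k$, then $u_k(\gamma)u_k(\gamma')$ and $u_k(\gamma\gamma')$ differ by the holonomy round a triangle with sides at most $2^{-k}$. By \eqref{eq:vertex} this triangle lies in a simplex with at most $3D$ vertices. Letting $k\to\infty$ gives $u(\gamma)u(\gamma')=u(\gamma\gamma')$, and $u$ is an action of $\Gamma$ on $P$.

It remains to compare $BP$ with $\mathcal P$. For $y=\sum t_i\gamma_i$ over $B^{m-4D}$, with $r(\gamma_i)=x$, we need an isomorphism $\Psi(y):\mathcal P_y\to P_x$ which is continuous in $y$ and satisfies $\Psi(\gamma y)=u(\gamma)\Psi(y)$. Put $\tau=\max_it_i$. Let $(w_i)$ be the probability vector proportional to $(\max(t_i-\tau/2,0))_i$, and put $y'=\sum w_i\gamma_i$. At most $2/\tau$ of the $w_i$ are nonzero. Choose a continuous $\ell:\Gamma\to[1,\infty)$ such that $\gamma\in C_{\lfloor t\rfloor}$ whenever $t\ge\ell(\gamma)$, and set
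\[
T=T_0(\tau)+4\tau^{-2}\sum_{i<j}t_it_j\,\ell(\gamma_i^{-1}\gamma_j),
\]
where the continuous function $T_0:(0,1]\to[1,\infty)$ is still to be chosen. Then $T$ is a continuous $\Gamma$-invariant function of $y$, and $\gamma_i^{-1}\gamma_j\in C_{\lfloor T\rfloor}$ whenever $w_iw_j\ne0$.

For $w_i\ne0$, define $\Psi_i(y):\mathcal P_y\to P_x$ as follows. Transport along the segment from $y$ to $y'$. Continue along the segment from $y'$ to $\gamma_i\rho_T(s(\gamma_i))$, in the simplex where the vertices of $y'$ are listed first. Then go down the ray to the vertex $\gamma_i$, and apply $u(\gamma_i)$.

To compare $\Psi_j(y)$ with $\Psi_i(y)$, write $u(\gamma_j)=u(\gamma_i)u(\gamma_i^{-1}\gamma_j)$, and use \eqref{eq:rate} to replace the last factor by $u_T(\gamma_i^{-1}\gamma_j)$. The remaining difference is the holonomy round the triangle with vertices $y'$, $\gamma_i\rho_T(s(\gamma_i))$ and $\gamma_j\rho_T(s(\gamma_j))$. This triangle has area at most $2^{1-T}$, and lies in a simplex of dimension at most $\min(m,2/\tau+4D)$. So, given $\eta>0$, we can choose $T_0$ so that the $\Psi_i(y)$ are always within $\eta$ of one another.

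For small $\eta$ we may then form the linear combination $\sum w_i\Psi_i(y)$, using $K\subset U(k)$, and project it back to $K$ by the nearest-point retraction. This retraction commutes with left and right translations, so the result $\Psi(y)$ is a well-defined isomorphism $\mathcal P_y\to P_x$. The construction is continuous, is unaffected by deleting a vertex of weight zero, and commutes with $\Gamma$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Suppose that the longitudinal classes vanish. By Proposition~\ref{prop:compact}, the bundle is classified by a family with relatively compact images, and Proposition~\ref{prop:flat} with $m=\infty$ gives $P$.

Conversely, let $P$ be an equivariant bundle. Over $\Gamma_n\times\Delta^n$ the bundle $BP$ is $(\Gamma\ltimes P)_n\times\Delta^n$. The inductive construction of a classifying map therefore gives $K$-equivariant maps $(\Gamma\ltimes P)_n\to C^2(\Delta^n,S_{l_n})$ which commute with the faces. On $S_l$, each Chern--Weil form of positive degree is the differential of a $K$-invariant Chern--Simons form. Integrating the latter over simplices gives a cochain on $\Gamma$ whose coboundary is the characteristic cocycle.

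(2) Suppose that $(\psi_k)$ is an approximate isomorphism and that $Z$ is compact. On a simplex of $Z$ with vertices $\gamma_i$, the isomorphisms $\gamma_i\psi_k(s(\gamma_i))\gamma_i^{-1}$ are close to one another for large $k$, uniformly in the simplex. Averaging them with the weights $t_i$ and retracting, as above, gives a smooth isomorphism over $|Z|$. Its derivative along the simplices tends uniformly to $0$ as $k\to\infty$, and hence so do its Chern--Simons cocycles.

For the converse, let $C\supset X$ be compact and $\epsilon>0$. Apply Lemma~\ref{lem:towers}, order the indices, and put $\rho(x)=\sum_a\phi_a(x)v_a(x)$. For $\gamma\in C$, the points $\rho(r(\gamma))$ and $\gamma\rho(s(\gamma))$ are within $\epsilon$ of each other in a simplex with at most $2D$ vertices. All these simplices lie over one compact subcomplex $Z$. By hypothesis and Case B of Proposition~\ref{prop:compact}, there is an isomorphism $BP_0\to BP_1$ over $|Z|$ which is $\lambda$-Lipschitz on these simplices, where $\lambda$ depends only on $K$, $D$ and $e$. Let $\psi(x):(P_0)_x\to(P_1)_x$ be its value at $\rho(x)$. Its value at $\gamma\rho(s(\gamma))$ is $\gamma\psi(s(\gamma))\gamma^{-1}$, which is therefore within $\lambda\epsilon$ of $\psi(r(\gamma))$ for all $\gamma\in C$. Since $\lambda$ does not depend on $C$ or $\epsilon$, the bundles are approximately isomorphic.

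(3) We use two standard identifications. The group $\Br(\Gamma)$ is the second cohomology of $\Gamma$ with coefficients in the sheaf of continuous $\T$-valued functions \cite{kmrw,tu}. Cohomology of $\Gamma$ with coefficients in the group $\mu_n$ of $n$th roots of unity is that of $B\Gamma$ \cite{moe}.

An action on an $n$-homogeneous algebra is the same as an equivariant $PU(n)$-bundle $P$. Its Brauer class is the image of the obstruction $w(BP)\in H^2(B\Gamma;\mu_n)$ to lifting the structure group to $SU(n)$. In particular, it is killed by $n$.

Conversely, let $\alpha\in\Br(\Gamma)$ have order $p$. By the Kummer sequence, $\alpha$ is the image of some $\beta\in H^2(B\Gamma;\mu_p)$. Put $m=4D+2$, and let $Y$ be the $(m+e+1)$-skeleton of a model of $K(\mu_p,2)$ with finite skeleta. Then $H^2(Y;\Z)=0$, and $H^j(Y;\R)=0$ for $1\le j\le m$. Since $B^m$ is paracompact of dimension at most $m+e$, there is a map $g:B^m\to Y$ which pulls the fundamental class $\iota$ back to $\beta|_{B^m}$.

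By Serre's theorem, the Bockstein of $\iota$ is the Dixmier--Douady class of a principal $PU(n)$-bundle $\mathcal Q$ on $Y$. Here $n$ depends only on $p$, $d$ and $e$, and we may assume that $p$ divides $n$. Because $H^2(Y;\Z)=0$, the class $w(\mathcal Q)$ is the image of $\iota$ in $H^2(Y;\mu_n)$.

Replace $Y$ by a homotopy equivalent open subset of Euclidean space. We may then take the classifying map of $\mathcal Q$ to be smooth, and $g$ to be $C^2$ along the simplices. The Chern--Weil forms of degree at most $m$ are exact on $Y$. So by Stokes' theorem all the cocycles of the resulting family over $B^m$ are coboundaries. Propositions~\ref{prop:compact} and~\ref{prop:flat} now give an equivariant $PU(n)$-bundle $P$ with $BP\cong g^*\mathcal Q$ over $B^2$. Restriction from $B\Gamma$ to $B^2$ is injective on $H^2$, so $w(BP)$ is the image of $\beta$. Hence $P$ represents $\alpha$.
\end{proof}

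\begin{remark}\label{rem:sharp}
Here are the three counterexamples mentioned after Theorem~\ref{thm:main}. In each, $X$ is compact and zero-dimensional, and the class is given by a cocycle in $Z^2(G,C(X,\mu_p))$. A homogeneous representative would give a Hermitian vector bundle of positive rank with a unitary action of $G$ twisted by this cocycle.

(a) \emph{A non-free action.} Let $S,T$ generate the shift action of $\Z^2$ on $X=\{\pm1\}^{\Z^2}$. Take the cocycle whose twisted actions satisfy $\widetilde S\widetilde T=x_{(0,0)}\widetilde T\widetilde S$ on the fibre over $x$. Suppose that such an action exists, and let $u$ be the unitary by which $\widetilde S$ acts over the constant configuration $\mathbf 1$. For $k\ge1$, let $x$ equal $-1$ exactly on $k\Z\times\{0\}$, and let $a_j$ be the trace of $\widetilde S^k$ on the fibre over $T^jx$. The commutation relation gives $a_1=-a_0$, and $a_{j+1}=a_j$ for $j\ne0$. Since $T^jx\to\mathbf 1$ as $j\to\pm\infty$, we get $\tr u^k=-\tr u^k$. But a unitary matrix cannot have $\tr u^k=0$ for all $k\ge1$.

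(b) \emph{A free action of a non-amenable group.} Let $\widetilde G$ be the preimage of $G=Sp_4(\Z)$ in the connected triple cover of $Sp_4(\R)$. It has property (T). By Deligne's theorem \cite{del} and the residual finiteness of finitely generated linear groups, its central $\mu_3$ acts trivially in every finite-dimensional representation. By \cite{std} there is a free subshift $X\subset\{0,1\}^G$ which receives an equivariant measurable map from the Bernoulli shift $[0,1]^G$. Take the class in $\Br_G(X)$ defined by $\widetilde G$. A twisted action would pull back to a measurable cocycle $\widetilde G\times[0,1]^G\to U(n)$ in which $\mu_3$ acts by nontrivial scalars. By Popa's superrigidity theorem \cite{popa} this cocycle is cohomologous to a homomorphism, which is impossible.

(c) \emph{A free action of an abelian group.} Let $\Z^{2k}$ act by translation on its $3$-adic completion, and take the cocycle $((x,y),(x',y'))\mapsto(-1)^{x\cdot y'}$, where $x,y,x',y'\in\Z^k$. Suppose that there is a twisted action of rank $n$. Tensor it with the magnetic translations on the line bundle over $\R^{2k}$ with Chern form $\frac12\sum dx_i\wedge dy_i$. This gives a vector bundle over the solenoid $\varprojlim\R^{2k}/3^j\Z^{2k}$ whose top Chern character has density $n/2^k$ along the leaves. The bundle is pulled back from one of the tori, where the Chern character is integral, and the mean density does not depend on the connection. So $n/2^k\in\Z[1/3]$, and $2^k$ divides $n$. Thus the degree in Theorem~\ref{thm:main}(3) must depend on $d$. Moreover, the infinite product of the systems with $k=1$ is a free action of $\bigoplus_{\mathbb N}\Z^2$ with a class of order two which has no homogeneous representative.
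\end{remark}

\begin{remark}\label{rem:fg}
Finiteness of $B\Gamma$ cannot replace our dynamical hypotheses, so Proposition~4.5 and Theorem~4.6 of \cite{fg} need further assumptions. Let $G$ be one of the simple groups of Burger and Mozes \cite{bm}, acting on a point. Then $BG$ has the homotopy type of a finite $2$-complex with positive second Betti number, so $H^2(G,\T)$ has nonzero torsion. However, every homomorphism $G\to PU(n)$ is trivial.

It also matters that our actions are only required to be continuous. Let $\Z^3$ act freely on the circle by rotations, so that $B\Gamma\simeq\T^4$. By Theorem~\ref{thm:main}(1), every $SU(2)$-bundle over $\T^4$ comes from a continuous cocycle $\Z^3\times\T\to SU(2)$. A smooth cocycle always has $c_2=0$, because it gives a connection on $\T^4$ whose curvature is divisible by the $1$-form defining the foliation.
\end{remark}

We finish with two consequences. In the first, the characteristic classes vanish for reasons of degree, and only homotopy theory remains.

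\begin{cor}
Let $G=\Z^k$, with $k=2$ or $3$, act freely on a finite-dimensional compact metrizable space $X$, and put $Y=\R^k\times_GX$.
\begin{enumerate}
\item The action lifts to an $n$-homogeneous algebra $A$ with spectrum $X$ if and only if the $PU(n)$-bundle of $A$ extends over $Y$. For $k=2$, this says that the two generators have lifts whose commutator is homotopic to the identity through $C(X)$-linear automorphisms.
\item For $k=2$, the actions on $n$-homogeneous algebras which cover the given action are classified up to approximate isomorphism by the set $[Y,BPU(n)]$.
\item If $X$ is a Cantor set, every class of order $n$ in $\Br_G(X)$ has an $n$-homogeneous representative.
\end{enumerate}
\end{cor}

\begin{proof}
The action has finite dynamic asymptotic dimension. There is a homotopy equivalence $Y\to B\Gamma$ which is the identity on $X$ and whose image lies in a compact subcomplex. The real characteristic classes of $PU(n)$ have degree at least $4$, its primitive forms have degree at least $3$, and $H^j(G,C(X,\R))=0$ for $j>k$. So (1) and (2) follow from the first two parts of Theorem~\ref{thm:main}.

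In (3) we have $\dim Y\le3$, and the fibre $BSU(n)$ of $w:BPU(n)\to K(\mu_n,2)$ is $3$-connected. Hence every class in $H^2(Y;\mu_n)$ is the obstruction class of a $PU(n)$-bundle, and Theorem~\ref{thm:main}(1) applies to this bundle.
\end{proof}

The second consequence uses the isomorphism of \cite{krw} to reach non-discrete groups. It applies, for example, to the $\R^k$-action obtained by suspending a free action of $\Z^k$ on a finite-dimensional compact metrizable space.

\begin{cor}
Let a second countable locally compact group $G$ and a countable group $H$ have commuting free and proper actions, on the left and right respectively, on a second countable locally compact Hausdorff space $Y$. Suppose that $G\backslash Y$ is compact and finite-dimensional, and that $H$ acts on it freely with finite dynamic asymptotic dimension. Then every torsion class in $\Br_G(Y/H)$ is represented by an action on a homogeneous $C^*$-algebra.
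\end{cor}

\begin{proof}
By \cite[Theorem~1]{krw} there is an isomorphism of $\Br_H(G\backslash Y)$ onto $\Br_G(Y/H)$ which sends $[B,\beta]$ to the class of $\Ind_H^Y(B,\beta)/J$. The irreducible representations of this quotient are the maps $f\mapsto\pi_{G\cdot y}(f(y))$, where $\pi_{G\cdot y}$ is the irreducible representation of $B$ at $G\cdot y$. The quotient is therefore $n$-homogeneous whenever $B$ is, and the result follows from Theorem~\ref{thm:main}(3).
\end{proof}

\end{document}
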